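\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\na}{\nabla}
\newcommand{\io}{\int_\Omega}
\newcommand{\Tmax}{T_{max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hop}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A short route to boundedness in a two-dimensional parabolic chemotaxis system with singular sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lankeit proved that in smooth, bounded, convex planar domains the solutions of
\[
\begin{cases}
u_t=\Delta u-\chi\na\cdot(\frac uv\na v)\\
v_t=\Delta v-v+u
\end{cases}
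\]
are global and bounded for all $\chi$ below some $\chi_0>1$. We obtain this, with $\chi_0=2$, from one linear comparison argument, which yields
\[
u+\frac\chi2\,\frac{|\na v|^2}{v}\le Mv .
\]
This shortens a proof by Ahn, Kang and Lee, to whom the quantity is due. A second, independent argument of about two pages covers every $\chi>0$ and nonconvex domains. For the present system it recovers a recent theorem of Ahn and Hwang.
\end{abstract}

\section{Introduction}

Cells that react to relative changes in a signal which they produce themselves are described by the Keller--Segel system with logarithmic sensitivity (cf.\ \cite{KS}),
\begin{equation}\label{eq:CT}
\begin{aligned}
&u_t=\Delta u-\chi\na\cdot\Big(\frac uv\na v\Big),\qquad v_t=\Delta v-v+u,\\
&\partial_\nu u|_{\partial\Om}=\partial_\nu v|_{\partial\Om}=0,\qquad u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0 .
\end{aligned}
\end{equation}
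Throughout, $\chi>0$, $\Om\subset\R^2$ is a bounded domain with smooth boundary, and
\begin{equation}\label{eq:data}
0\le u_0\in C^0(\Ombar),\quad u_0\not\equiv0,\qquad v_0\in W^{1,q}(\Om)\ \text{ for some }q>2,\quad v_0>0\ \text{ in }\Ombar .
\end{equation}
We ask for which $\chi$ all solutions are global and bounded.

Functionals of $u$ and $v$ alone give global existence for $\chi\le1$ and boundedness for $\chi<1$, see \cite{NSY,Biler,Wk,Fujie}. Lankeit \cite{Lankeit} passed the value $1$ in convex domains, with $\chi_0>1.015$, by adding a multiple of $\io|\na v|^2/v$ to the entropy. His proof combines integral inequalities for $D^2\ln v$, a uniform lower bound for $v$, the Gagliardo--Nirenberg inequality and a criterion that turns entropy bounds into bounds in $L^\infty$.

The simplest proof known to us is that of Ahn, Kang and Lee \cite{AKL}. For smooth data and $\chi<2$ they bound
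\[
Z=\frac uv+\frac\chi2|\na\ln v|^2 .
\]
They derive a nonlinear differential inequality for $Z$ with drift $2\na\ln v$, and obtain time-independent bounds by examining first touching points with Hopf's lemma. Recently, Ahn and Hwang \cite{AH} removed all restrictions on $\chi$ and $\Om$, even for general decaying sensitivities and with fluid coupling. Their much longer proof uses Trudinger--Moser inequalities, duality and an iteration over concentric balls.

The quantity $Z$, the cancellation behind it and the range $\chi<2$ belong to \cite{AKL}, and our first proof is a shortening of theirs. We observe that $vZ-Mv$ is, for large $M$, a subsolution of a \emph{linear} heat equation without drift. The weak comparison principle therefore applies, and boundedness follows in three lines from the bound on $\io v$. Apart from local existence and interior smoothness, no functional inequality, no semigroup estimate, no uniform lower bound for $v$ and no bootstrap is needed. This gives the main theorem of \cite{Lankeit}, with $\chi_0=2$.

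\begin{theorem}\label{thm:main}
Let $\Om\subset\R^2$ be a convex bounded domain with smooth boundary, and assume \eqref{eq:data}. For every $\chi\in(0,2)$, problem \eqref{eq:CT} has a global classical solution, and this solution is bounded.
\end{theorem}

Our second proof is longer, but it never differentiates the equations and it reaches the full range.

\begin{theorem}\label{thm:all}
The conclusion of Theorem \ref{thm:main} holds for every $\chi>0$ and every bounded domain $\Om\subset\R^2$ with smooth boundary.
\end{theorem}

This statement is essentially the logarithmic, fluid-free case of \cite[Theorem 1.1]{AH}. The proof, which to our knowledge is new, truncates the functionals $\io u^pv^{r}$ with $p<1$ known from \cite{Wk,SW,LW}, and compares two truncation levels to obtain uniform integrability of $u$. Two of its ideas also occur in \cite{AH}: splitting $v$ into an old and a recent part, and seeking a contradiction from a gain of mass backward in time. That uniform integrability implies boundedness was shown for constant sensitivity in \cite{Cao}.

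Section \ref{sec:local} recalls local existence. Section \ref{sec:pointwise} contains two pointwise estimates, and Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:all}, on Theorem \ref{thm:all}, depends on Section \ref{sec:local} only.

\section{How to continue a local solution}\label{sec:local}

\begin{lemma}\label{lem:local}
There are $\Tmax\in(0,\infty]$ and a classical solution of \eqref{eq:CT} with
\[
u,v\in C^0(\Ombar\times[0,\Tmax))\cap C^{2,1}(\Ombar\times(0,\Tmax))\cap C^\infty(\Om\times(0,\Tmax)),
\]
$u\ge0$ and $v\ge e^{-t}\min v_0$, such that
\begin{equation}\label{eq:ext}
\Tmax<\infty\quad\text{implies}\quad\limsup_{t\nearrow\Tmax}\big(\|u(t)\|_{L^\infty(\Om)}+\|v(t)\|_{W^{1,q}(\Om)}\big)=\infty .
\end{equation}
Moreover,
\begin{equation}\label{eq:mass}
\io u(t)=m:=\io u_0\qquad\text{and}\qquad\io v(t)\le\max\Big\{m,\io v_0\Big\}\qquad\text{for }t\in[0,\Tmax).
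\end{equation}
\end{lemma}

\begin{proof}
If $\chi/v$ is replaced by $S(v)$ with $S\in C^2(\R)$, then \cite[Lemma 3.1]{BBTW} provides a unique maximal nonnegative classical solution, with $v\in L^\infty_{loc}([0,\Tmax);W^{1,q}(\Om))$, that satisfies \eqref{eq:ext}. As $u\ge0$, comparison gives $v\ge e^{-t}\min v_0$. Given $T>0$, choose $S$ equal to $\chi/v$ for $v\ge e^{-T}\min v_0$. The corresponding solution solves \eqref{eq:CT} as long as it exists and $t<T$, and by uniqueness the solutions for different $T$ fit together. Interior smoothness is standard parabolic regularity, and \eqref{eq:mass} follows by integrating the equations.
\end{proof}

We fix this solution and put $t_0=\min\{1,\Tmax/3\}$. Since $u$ and $v$ are continuous on $\Ombar\times[0,2t_0]$, each theorem follows from \eqref{eq:ext} once $u$, $v$ and $\na v$ are bounded on $\Om\times[t_0,\Tmax)$.

\section{Two pointwise estimates}\label{sec:pointwise}

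Let
\[
\Hop=\partial_t-\Delta+1\qquad\text{and}\qquad Y=u+\frac\chi2\,\frac{|\na v|^2}v ,
\]
so that $\Hop v=u$. The formula for $\Hop(|\na v|^2/v)$ below is familiar from gradient estimates for the heat equation, see e.g.\ \cite{Hamilton}.

\begin{lemma}\label{lem:HY}
In $\Om\times(0,\Tmax)$ we have $\displaystyle \Hop Y\le u+\frac{\chi u}{2v}\,Y$.
\end{lemma}

\begin{proof}
For smooth $a$, the chain rule gives
\[
\Hop\Big(\frac{a^2}v\Big)=2\,\frac av\,\Hop a-\frac{a^2}{v^2}\,\Hop v-2v\Big|\na\frac av\Big|^2 .
\]
We take $a=\partial_iv$, for which $\Hop a=\partial_iu$, and sum over $i$. With $b=\na v/v$, the result and the first equation of \eqref{eq:CT} read
\[
\Hop\Big(\frac{|\na v|^2}v\Big)=2\,b\cdot\na u-u|b|^2-2v|Db|^2,\qquad
\Hop u=u-\chi\,b\cdot\na u-\chi u\,\na\cdot b .
\]
The terms containing $\na u$ cancel in $\Hop Y$. Since $|Db|^2\ge\frac12(\na\cdot b)^2$, we obtain
\[
\Hop Y\le u-\chi\Big(u\,\na\cdot b+\frac v2(\na\cdot b)^2\Big)\le u+\frac{\chi u^2}{2v}.
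\]
Finally, $u\le Y$.
\end{proof}

The second estimate is classical (cf.\ \cite{Lions}).

\begin{lemma}\label{lem:bdry}
If $\Om$ is convex, then $\partial_\nu Y\le0$ on $\partial\Om\times(0,\Tmax)$.
\end{lemma}

\begin{proof}
On $\partial\Om$ the vector $\na v$ is tangential. Differentiating $\na v\cdot\nu=0$ in its direction gives $D^2v(\na v,\nu)=-\kappa|\na v|^2$, where $\kappa\ge0$ is the curvature of $\partial\Om$. As $\partial_\nu u=\partial_\nu v=0$, this means $\partial_\nu Y=-\chi\kappa|\na v|^2/v\le 0$.
\end{proof}

\section{The comparison argument. Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{lemma}\label{lem:comp}
Let $\Om$ be convex and $\chi<2$. Then there is $M>0$ such that $Y\le Mv$ in $\Ombar\times[t_0,\Tmax)$.
\end{lemma}

\begin{proof}
Choose $M\ge\frac2{2-\chi}$ so large that $W=Y-Mv$ is nonpositive at time $t_0$. By Lemma \ref{lem:HY} and $\Hop v=u$,
\[
\Hop W\le u+\frac{\chi u}{2v}(W+Mv)-Mu=\frac{\chi u}{2v}\,W+\Big(1-\frac{2-\chi}2M\Big)u\le\frac{\chi u}{2v}\,W ,
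\]
and $\partial_\nu W\le0$ by Lemma \ref{lem:bdry}. The coefficient $\frac{\chi u}{2v}$ is bounded on $\Ombar\times[t_0,T]$ for each $T<\Tmax$, so the linear comparison principle gives $W\le0$.\footnote{It suffices that $W$ is smooth in the interior and that $W$ and $\na W$ are continuous up to the boundary. Indeed, let $x_0\in\Om$, $\eps>0$ and $\rho=\eps e^{\lambda t}(1+|x-x_0|^2)$. Then $\partial_\nu\rho>0$, and $\Hop\rho>\frac{\chi u}{2v}\rho$ on $\Om\times[t_0,T]$ for large $\lambda$ independent of $\eps$. Hence $W-\rho$ has no first zero, either on $\partial\Om$ or in $\Om$. Let $\eps\to0$.}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $t\in[t_0,\Tmax)$, Lemma \ref{lem:comp} gives $u\le Mv$ and $|\na\ln v|\le L:=\sqrt{2M/\chi}$. Integrating along segments, we find $v(x,t)\le e^{L\operatorname{diam}\Om}\,v(x',t)$ for all $x,x'\in\Om$. Averaging over $x'$ and using \eqref{eq:mass} bounds $v$ independently of $t$. Then $u\le Mv$ and $|\na v|\le Lv$ are bounded too, and $\Tmax=\infty$ by \eqref{eq:ext}.
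\end{proof}

\section{A truncated functional. Proof of Theorem \ref{thm:all}}\label{sec:all}

Now $\chi>0$ is arbitrary and $\Om$ need not be convex. We write $\|\cdot\|_r$ for the norm of $L^r(\Om)$. Constants may depend on $\Om$, $\chi$ and the initial data, but not on time or on the level $k$ introduced below.

By \cite[Lemma 1.3]{WkHeat}, the Neumann heat semigroup satisfies, for $t>0$ and fixed $1\le r'\le r\le\infty$,
\begin{equation}\label{eq:sg}
\|e^{t\Delta}\psi\|_\infty\le C(1+t^{-1})\|\psi\|_1,\qquad
\|\na e^{t\Delta}\psi\|_r\le Ct^{-\frac12-\frac1{r'}+\frac1r}\|\psi\|_{r'} .
\end{equation}
By duality, the case $r=r'=1$ gives $\|e^{t\Delta}\na\cdot F\|_\infty\le Ct^{-1/2}\|F\|_\infty$ for $F\in C^1(\Ombar;\R^2)$ with $F\cdot\nu=0$ on $\partial\Om$.

The Neumann heat kernel has a positive minimum $c$ on $\Ombar\times\Ombar\times[1,2]$. Thus Duhamel's formula gives $v\ge ce^{-2}m$ for $t\ge2$, as in \cite{Fujie}. Together with Lemma \ref{lem:local}, this yields $\eta>0$ such that
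\[
v\ge\eta\qquad\text{in }\Ombar\times[0,\Tmax).
\]

Put $p=\frac1{2+4\chi^2}$ and $\theta=1-\frac p2$. Define the convex function $f\in C^{1,1}([0,\infty))$ by
\[
f(y)=0\quad\text{for }y\le1,\qquad f(y)=py+1-p-y^p\quad\text{for }y>1 .
\]
Then $0\le f(y)\le y$, and $\varphi(y):=yf'(y)-f(y)=(1-p)(y^p-1)_+$. For $k\ge1$ let
\[
y_k=\frac u{k\sqrt v},\qquad E_k(t)=\{y_k(\cdot,t)>1\},\qquad A_k(t)=\io k\sqrt v\,f(y_k).
\]
The functional $A_k$ measures the mass located above the level $k\sqrt v$. It is nonincreasing in $k$ because $\varphi\ge0$, and
\begin{equation}\label{eq:Ak}
0\le A_k\le\int_{E_k}u\le m,\qquad |E_k|\le\int_{E_k}y_k\le\frac m{k\sqrt\eta}.
\end{equation}

We first estimate the drift on $E_k$ over short time intervals.

\begin{lemma}\label{lem:drift}
There is $C>0$ such that, whenever $k\ge1$, $t_0\le s<t<\Tmax$ and $k(t-s)\le1$,
\[
k\int_s^t\int_{E_k}\frac{|\na v|^2}{v^{3/2}}\le C\big(k(t-s)\big)^\theta .
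\]
\end{lemma}

\begin{proof}
For $\sigma\in[s,t]$ write $v=v_1+v_2$ with $v_1(\sigma)=e^{(\sigma-s)(\Delta-1)}v(s)$. Then $v_1,v_2\ge0$, $v_2(s)=0$ and $\partial_tv_2=\Delta v_2-v_2+u$. Testing this equation with $1-(1+v_2)^{-1/2}\in[0,1]$ gives
\[
\frac12\int_s^t\io\frac{|\na v_2|^2}{(1+v_2)^{3/2}}\le m(t-s).
\]
Next, $v_1(\sigma)=e^{\sigma(\Delta-1)}v_0+\int_0^se^{(\sigma-\rho)(\Delta-1)}u(\rho)\,d\rho$. With $r=2/\theta>2$, we obtain from \eqref{eq:sg} and $\sigma\ge t_0$ that
\[
\|\na v_1(\sigma)\|_r\le C+Cm\int_{\sigma-s}^\infty\rho^{-\frac32+\frac\theta2}\,d\rho\le C(\sigma-s)^{\frac{\theta-1}2}.
\]
H\"older's inequality and \eqref{eq:Ak} therefore give
\[
\int_s^t\int_{E_k}|\na v_1|^2\le\int_s^t|E_k|^{1-\theta}\|\na v_1\|_r^2\le Ck^{\theta-1}(t-s)^\theta .
\]
Since $v\ge\max\{\eta,v_2\}\ge(1+v_2)/C$ and $k(t-s)\le(k(t-s))^\theta$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:energy}
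There are $c_1,C_1>0$ such that, for $k,s,t$ as in Lemma \ref{lem:drift},
\begin{equation}\label{eq:key}
A_k(t)+c_1k\int_s^t\io u\,\big(y_k^{p/2}-1\big)_+^2\le A_k(s)+C_1\big(k(t-s)\big)^\theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $G=k\sqrt v$ and $y=y_k$, so that $u=Gy$. Then
\[
u_t=\na\cdot\big(G\na y+(1-2\chi)y\na G\big),\qquad G_t\ge\Delta G+\frac{|\na G|^2}G-\frac G2 .
\]
We insert this into $A_k'=\io f'(y)u_t-\io\varphi(y)G_t$ and integrate by parts. As $\varphi'=yf''$ and $0\le G\varphi(y)\le u$,
\[
A_k'\le-\io Gf''(y)|\na y|^2+2\chi\io yf''(y)\na y\cdot\na G-\io\varphi(y)\frac{|\na G|^2}G+m .
\]
On $E_k$ put $\xi=\na\ln y$ and $\zeta=\na\ln G=\frac{\na v}{2v}$. The three integrals together equal
\[
(1-p)\int_{E_k}G\,\Big(y^p\big(-p|\xi|^2+2\chi p\,\xi\cdot\zeta-|\zeta|^2\big)+|\zeta|^2\Big).
\]
By the choice of $p$ we have $2\chi p\,\xi\cdot\zeta\le\frac p2|\xi|^2+\frac12|\zeta|^2$. Using $G\ge k\sqrt\eta$, we arrive at
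\begin{equation}\label{eq:diss}
A_k'+\frac{p(1-p)\sqrt\eta}2\,kD\le k\int_{E_k}\frac{|\na v|^2}{v^{3/2}}+m,\qquad D:=\int_{E_k}y^p\big(|\xi|^2+|\zeta|^2\big).
\end{equation}
The Lipschitz function $h=\sqrt u\,(y^{p/2}-1)_+$ vanishes outside $E_k$. On $E_k$ we have $\na\ln u=\xi+\zeta$, and hence $|\na h|\le\sqrt u\,y^{p/2}(|\xi|+|\zeta|)$. The embedding $W^{1,1}(\Om)\hookrightarrow L^2(\Om)$, the Cauchy--Schwarz inequality and \eqref{eq:Ak} show that
\[
\io h^2\le C\Big(\io|\na h|\Big)^2+C\Big(\io h\Big)^2\le CmD+Cm\int_{E_k}y^p\le CD+\frac Ck .
\]
We insert this into \eqref{eq:diss}, integrate over $(s,t)$, and use Lemma \ref{lem:drift} and $t-s\le(k(t-s))^\theta$.
\end{proof}

Mass above level $\Lambda k$ persists for a time of order $1/(\Lambda k)$. During this time it produces a dissipation of order $\Lambda^{p-1}$ at level $k$, whereas the error in \eqref{eq:key} is only of order $\Lambda^{p/2-1}$. This rules out concentration.

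\begin{lemma}\label{lem:ui}
We have $\displaystyle\sup_{t<\Tmax}\io(u(t)-\ell)_+\to0$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
As $k\to\infty$, the numbers $a_k=\sup_{t<\Tmax}A_k(t)$ decrease to some $a\in[0,m]$. Suppose that $a>0$. Fix $\delta\in(0,1]$ with $C_1\delta^\theta\le a/4$. Since $p-1>-\theta$, we can then fix $\Lambda>1$ such that
\[
\gamma:=c_1\,\frac\delta\Lambda\,\big(\Lambda^{p/2}-1\big)^2\,\frac a2-C_1\Big(\frac\delta\Lambda\Big)^\theta>0 .
\]
For large $k$, put $K=\Lambda k$ and $\tau=\delta/K\le t_0$, and choose $T<\Tmax$ with $A_K(T)\ge a-\frac1k\ge\frac34a$. If $k$ is large enough, $A_K$ vanishes on $[0,2t_0]$, so that $T-\tau>t_0$. By \eqref{eq:Ak} and by \eqref{eq:key} at level $K$,
\[
\int_{E_K(\sigma)}u(\sigma)\ge A_K(\sigma)\ge A_K(T)-C_1\delta^\theta\ge\frac a2\qquad\text{for all }\sigma\in[T-\tau,T].
\]
On $E_K$ we have $y_k>\Lambda$. Hence \eqref{eq:key} at level $k$, where $k\tau=\delta/\Lambda$, gives
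\[
a_k\ge A_k(T-\tau)\ge A_k(T)+\gamma\ge A_K(T)+\gamma\ge a-\frac1k+\gamma .
\]
Letting $k\to\infty$ yields a contradiction, so $a=0$.

With $R=(2/p)^{1/(1-p)}$ we have $y\le\frac2pf(y)+R$ for all $y\ge0$. Consequently
\[
\io(u-\ell)_+\le\frac2p\,a_k+\io\big(Rk\sqrt v-\ell\big)_+\le\frac2p\,a_k+\frac{R^2k^2}\ell\io v .
\]
In view of \eqref{eq:mass}, the claim follows by letting first $\ell\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Given $\eps>0$, Lemma \ref{lem:ui} provides $\ell\ge1$ with $\io(u-\ell)_+\le\eps^2$ for all times. Let $T\in(2t_0,\Tmax)$ and $N=\max_{\Ombar\times[0,T]}u$. The constants $C$ and $C_2$ below do not depend on $\eps$, $\ell$ or $T$.

We split $u=\min\{u,\ell\}+(u-\ell)_+$ in Duhamel's formula for $v$. By \eqref{eq:sg}, for $t\in[t_0,T]$,
\begin{equation}\label{eq:gradv}
\|\na v(t)\|_\infty\le C\ell+C\int_0^\infty\min\big\{N\sigma^{-1/2},\eps^2\sigma^{-3/2}\big\}\,d\sigma=C\big(\ell+4\eps\sqrt N\big).
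\end{equation}
For $t\in[2t_0,T]$ and $\tau\in(0,t_0]$, Duhamel's formula for $u$ on $(t-\tau,t)$ and $v\ge\eta$ then give
\[
\|u(t)\|_\infty\le\frac{C_2}\tau+C_2\sqrt\tau\,N\big(\ell+\eps\sqrt N\big).
\]
Now fix $\eps=\frac18C_2^{-3/2}$, and with it $\ell$. If $N$ exceeds both $4C_2/t_0$ and $\max_{\Ombar\times[0,2t_0]}u$, we may take $\tau=4C_2/N$ and obtain
\[
N\le\frac N4+2C_2^{3/2}\ell\sqrt N+\frac N4,\qquad\text{that is,}\qquad N\le16\,C_2^3\ell^2 .
\]
So $N$ is bounded independently of $T$. By \eqref{eq:gradv}, \eqref{eq:mass} and Poincar\'e's inequality, $\na v$ and $v$ are bounded on $\Om\times[t_0,\Tmax)$ as well, and \eqref{eq:ext} gives $\Tmax=\infty$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:main} uses the dimension essentially only through $(\na\cdot b)^2\le2|Db|^2$. In convex domains of $\R^n$, with $q>n$, it gives the range $\chi<4/n$ of \cite{AKL}. The proof of Theorem \ref{thm:all} needs $n=2$, both in \eqref{eq:sg} and in the embedding $W^{1,1}(\Om)\hookrightarrow L^2(\Om)$.
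\end{remark}

\end{document}
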